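\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Factor-2 Barriers for\\ the Inventory Staggering Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
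\maketitle

\begin{abstract}
In the inventory staggering problem, items are replenished periodically, and their ordering times are shifted so as to minimize the peak total stock. Every choice of shifts is within factor $2$ of optimal. Alon and Segev asked whether this factor can be improved for general instances, and how hard it is to evaluate the peak of a given policy.

We show that $2$ is the exact threshold for three basic tasks. For every $\eps>0$:
(1)~no deterministic polynomial-time algorithm finds a $(2-\eps)$-approximate policy, unless random linear systems modulo $2$ have short certificates of being far from satisfiable;
(2)~no polynomial-time algorithm, even a randomized one, estimates the optimal peak within factor $2-\eps$, under the Learning With Errors assumption; and
(3)~evaluating the peak of a given policy within factor $2-\eps$ is NP-hard.
These results cover the discrete and continuous formulations, even with unit ordering quantities and time intervals that differ by a factor of at most $1+\eps$.

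Neither of the first two results extends in the obvious way. Random shifts beat factor $2$ in expectation, so under the hypothesis of~(1), randomization strictly improves the best approximation ratio of this classical problem. We also prove that the gap problem in~(2) lies in SZK for small $\eps$, so it is not NP-hard unless the polynomial hierarchy collapses.
\end{abstract}

\tableofcontents

\section{Introduction}

A warehouse that receives periodic deliveries of many items can save space by keeping those deliveries apart. The inventory staggering problem, which goes back to \citet{Homer66}, asks how to do so optimally. If all items arrive together, the warehouse must hold the sum of their ordering quantities. Whatever the schedule, it holds at least half of that sum on average. The entire problem is therefore about a factor of $2$.

Published algorithms recover part or all of this factor when the time intervals have special structure. \citet{AlonS25} obtained approximation schemes for the main such cases, and ended their paper with two questions on general instances. Where between a polynomial-time approximation scheme and the trivial ratio $2$ does the problem lie? And how difficult is it to compute, or to approximate, the peak of one given policy?

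This paper answers the first question for deterministic algorithms and for the task of estimating the optimum, and it answers the second. In all three cases, the answer is that the trivial guarantee cannot be improved, under complexity assumptions that we state below.

\subsection{Model formulation}

\paragraph{Instances and policies.} An instance $\I$ has $n$ items. Item $i$ has a time interval $T_i$ and an ordering quantity $H_i$, both positive integers written in binary. Given a shift $\tau_i$, this item is ordered at the times $\tau_i+T_i\Z$ and is consumed at a constant rate. Writing $\{\cdot\}$ for the fractional part, the total inventory at time $t$ and the peak inventory level are
\[
I_\Sigma(\tau,t)=\sum_{i\in[n]}H_i\Bigl(1-\Bigl\{\frac{t-\tau_i}{T_i}\Bigr\}\Bigr)
\qquad\text{and}\qquad
I_{\max}(\tau)=\max_{t\in\R}I_\Sigma(\tau,t).
\]
The function $I_\Sigma(\tau,\cdot)$ has period $\Lambda=\mathrm{LCM}(T_1,\dots,T_n)$, and its maximum is attained at an ordering time.

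\paragraph{Objective.} The discrete problem minimizes $I_{\max}$ over $\tau\in\Z^n$, and the continuous problem does so over $\tau\in\R^n$. We denote their values by $\opt^\disc$ and $\opt^\cont$. A statement about $\opt$ applies to both. With $H_\Sigma=\sum_iH_i$, averaging over time gives
\begin{equation}\label{eq:trivial}
H_\Sigma/2\;\le\;\opt^\cont\;\le\;\opt^\disc\;\le\;H_\Sigma .
\end{equation}
An \emph{$\alpha$-estimate} of a quantity $X$ is a number in $[X,\alpha X]$. Thus every shift vector is $2$-approximate, and $H_\Sigma$ is a $2$-estimate of both $\opt$ and $I_{\max}(\tau)$.

\subsection{Known results and main contributions}

\paragraph{Earlier work.} The continuous problem is strongly NP-hard \citep{GallegoSS92}, as is the discrete one \citep{HochbaumR19}. Ratios below $2$ were obtained by \citet{TeoOT98} and \citet{HumST05} for two time intervals, for nested intervals, and for pairwise coprime intervals. \citet{AlonS25} improved these to approximation schemes, and gave schemes for polynomially bounded $\Lambda$ and for constantly many distinct intervals. For peak evaluation, they gave an exact algorithm running in $n^{O(n)}\cdot|\I|^{O(1)}$ time, and showed that sampling random time points may require exponentially many samples. These works prove no constant-factor inapproximability.

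Throughout, $\eps\in(0,1)$ is a constant. Theorems~\ref{thm:det}, \ref{thm:est} and~\ref{thm:eval} hold for both formulations, even on instances with $H_1=\dots=H_n=1$ and $T_{\max}\le(1+\eps)T_{\min}$.

\paragraph{Main result 1: Deterministic algorithms cannot beat 2.} A system $Az=b$ of $N$ linear equations over $\F_2$ is \emph{$\eta$-far} if every assignment violates more than $\eta N$ equations. A random system with many more equations than unknowns is almost surely $\frac13$-far, but no short proof of this property is known for a typical system. An \emph{$\eta$-refutation scheme} is a polynomial-time verifier that reads a system and a certificate of polynomial length, and accepts only if the system is $\eta$-far. No efficient way of finding certificates is required.

\begin{hypothesis}\label{hyp:lpn}
For every integer $C$, every $\eta>0$, and every $\eta$-refutation scheme, there are infinitely many $k$ for which fewer than half of the systems with $k$ unknowns and $k^C$ equations have an accepted certificate.
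\end{hypothesis}

This says that Learning Parity with Noise (LPN), with constant noise and polynomially many samples, is demi-hard in the sense of \citet{Rudich97}. Assumptions of this type, with various parameters, are used by \citet{ChenL24}, \citet{RenWZ26}, and \citet{LiRZ26}. The hypothesis is stronger than $\mathrm{NP}\ne\mathrm{coNP}$. Our reduction itself is unconditional.

\begin{theorem}\label{thm:det}
Suppose that inventory staggering has a deterministic polynomial-time $(2-\eps)$-approximation. Then there are constants $C$ and $\eta>0$ and an $\eta$-refutation scheme with the following property. For all large $k$, all $N\ge k^C$, and every $A\in\F_2^{N\times k}$, the system $Az=b$ has an accepted certificate for all but a $2^{-N/6}$ fraction of the vectors $b$. In particular, under Hypothesis~\ref{hyp:lpn}, no such algorithm exists.
\end{theorem}

The theorem also holds for zero-error randomized algorithms. Since its conclusion covers every matrix, one may replace Hypothesis~\ref{hyp:lpn} by its analogue for any other distribution of matrices. An example is random $K$-XOR with $K$ large compared to $C$, where known certificates need $k^{\Omega(K)}$ equations \citep{FeigeKO06,GuruswamiKM22}.

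\paragraph{Main result 2: The optimal storage capacity cannot be estimated.} To size a warehouse, one needs the value of the peak. For this task randomization does not help, under the standard Learning With Errors (LWE) assumption with polynomial modulus.

\begin{hypothesis}\label{hyp:lwe}
Let $c\ge2$ be any fixed integer, let $q$ be the least prime exceeding $d^c$, and let $n=d^{O(1)}$. Let $P\in\Z_q^{n\times d}$ and $s\in\Z_q^d$ be uniform, and let $e\in\Z^n$ have independent entries obtained by rounding a centered normal variable of variance $d$. Then no randomized polynomial-time algorithm distinguishes $(P,Ps+e\bmod q)$ from a uniform pair with advantage $d^{-O(1)}$.
\end{hypothesis}

This hypothesis follows from the worst-case quantum hardness of approximating the shortest vector problem within polynomial factors \citep{Regev09}; see \citet{BrakerskiLPRS13} for a classical reduction.

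\begin{theorem}\label{thm:est}
Under Hypothesis~\ref{hyp:lwe}, no randomized polynomial-time algorithm outputs a $(2-\eps)$-estimate of $\opt$ with probability at least $\frac23$.
\end{theorem}

In particular, no such algorithm produces a policy together with a capacity that suffices for it and is at most $(2-\eps)\cdot\opt$.

\paragraph{Main result 3: Peak evaluation.} For the second question of Alon and Segev, $\mathrm{P}\ne\mathrm{NP}$ is enough.

\begin{theorem}\label{thm:eval}
Given an instance and $\tau\in\Z^n$, it is NP-hard to compute a $(2-\eps)$-estimate of $I_{\max}(\tau)$.
\end{theorem}

Alon and Segev also asked whether peak evaluation is \#P-hard. An ordering time certifies a lower bound on the peak, so the peak can be computed with an NP oracle. By the theorem of \citet{Toda91}, it is therefore not \#P-hard unless the polynomial hierarchy collapses.

\paragraph{Main result 4: Limits of the lower bounds.} One may wonder whether Theorem~\ref{thm:est} follows from $\mathrm{P}\neq\mathrm{NP}$ as well. We show that the usual route to such a result is closed. Let SZK be the class of promise problems with statistical zero-knowledge proofs.

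\begin{theorem}\label{thm:szk}
Let $\rho=2-2\cdot10^{-5}$. Given an arbitrary instance and a number $U$, distinguishing $\opt\le U$ from $\opt>\rho U$ is in $\mathrm{SZK}$. Hence this problem is neither NP-hard nor coNP-hard under Karp reductions, unless the polynomial hierarchy collapses.
\end{theorem}

Likewise, Theorem~\ref{thm:det} cannot cover randomized algorithms that may err. The covering-radius argument of \citet{GuruswamiMR05}, recalled in Proposition~\ref{prop:random}, shows that uniformly random shifts have ratio at most $\frac32$ in expectation. On the instances used for Theorem~\ref{thm:det}, they are even $(1+\eps)$-approximate with overwhelming probability. Under Hypothesis~\ref{hyp:lpn}, randomization thus strictly improves the approximation ratio of an explicitly given optimization problem. This is consistent with $\mathrm{P}=\mathrm{BPP}$, since the quality of a policy cannot be tested efficiently.

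\paragraph{Techniques and their sources.} Our three hardness proofs share one construction, in which time sweeps out a prescribed subtorus. Packing many variables into one in this way is familiar from hardness proofs for Diophantine approximation \citep{Lagarias85,EisenbrandR09}, the closest precedents that we know for Theorem~\ref{thm:eval}.

A good policy is a point far from the subtorus. Finding it resembles the remote point problem of \citet{AlonPY09}, which asks for a vector far from a binary linear code. Cryptographic barriers to such tasks originate in \citet{IlangoLW23} and \citet{ChenL24}. \citet{LiRZ26} proved that the binary remote point problem is hard under demi-hardness of LPN, and we use their Sauer--Shelah argument. Their result does not apply directly to staggering, because a policy can avoid the subtorus for reasons unrelated to parity. We overcome this by embedding a parity equation in every leading binary digit of a shift.

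Theorem~\ref{thm:est} uses the lossy LWE matrices of \citet{GoldwasserKPV10} and \citet{AlwenKPW13}. Theorem~\ref{thm:eval} starts from \citet{Hastad01}, and Theorem~\ref{thm:szk} uses the coupling method of \citet{Marton86}.

\section{From Matrices to Staggering Instances}\label{sec:embed}

This section builds an instance from an integer matrix, and gives one upper bound and one lower bound on its peaks. In Sections~\ref{sec:embed}--\ref{sec:eval}, $\delta\le\eps/30$ is a constant whose reciprocal is an integer. It satisfies
\begin{equation}\label{eq:gap}
(2-\eps)\bigl(\tfrac12+5\delta\bigr)\;\le\;1-5\delta\;<\;1-4\delta .
\end{equation}
We write $\T=\R/\Z$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer. Two points $y,y'\in\T^n$ are \emph{$\delta$-close} if $\|y_i-y'_i\|\le\delta$ for all $i$.

\subsection{The embedding}

Let $V$ be an $n\times\kappa$ matrix with rows $v_1,\dots,v_n$ and entries in $\{0,\dots,B\}$. Put
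\[
W=\frac{\kappa B+1}{\delta}
\qquad\text{and}\qquad
G(V)=\Bigl\{\bigl(x_0+\ip{v_i}{x}\bigr)_{i\in[n]}\;:\;x_0\in\T,\ x\in\T^\kappa\Bigr\}\subseteq\T^n .
\]
The \emph{phase vector} of a time $t$ is $(t/T_i)_{i\in[n]}\in\T^n$.

\begin{lemma}\label{lem:embed}
In time polynomial in $n$, $\kappa$ and $\log W$, one can construct an instance $\I(V)$ with $n$ items and unit ordering quantities, such that:
\begin{enumerate}
\item Every $T_i$ is a multiple of $1/\delta$, and $T_{\max}\le(1+\delta)T_{\min}$.
\item The phase vector of every real time lies in $G(V)$.
\item Every point of $G(V)$ is $\delta$-close to the phase vector of some integer time.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
f_i=W^\kappa+\sum_{j=1}^\kappa v_{ij}W^{j-1},\qquad \Gamma=W^{\kappa+1}\prod_{i\in[n]}f_i,\qquad T_i=\Gamma/f_i .
\]
These integers have $O(n\kappa\log W)$ bits. Property~1 holds since $W$ divides $T_i$ and $W^\kappa\le f_i\le(1+\delta)W^\kappa$. For $\theta=t/\Gamma$, we have
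\begin{equation}\label{eq:phase}
t/T_i=\theta W^\kappa+\sum_{j=1}^\kappa v_{ij}\cdot\theta W^{j-1},
\end{equation}
which proves property~2.

For property~3, take $(x_0,x)$ and write $x_{\kappa+1}=x_0$. Let $\theta=\sum_{j=1}^{\kappa+1}a_jW^{-j}$, where $a_j=\lfloor W\{x_j\}\rfloor$. Both $\{\theta W^{j-1}\}$ and $\{x_j\}$ lie in $[a_j/W,(a_j+1)/W)$. The time $t=\theta\Gamma$ is an integer, and by~\eqref{eq:phase}, its $i$-th phase is within $(\kappa B+1)/W=\delta$ of $x_0+\ip{v_i}{x}$.
\end{proof}

\subsection{Two bounds on the peak}

Call $V$ \emph{thin} if there is a set $Y\subseteq\T^n$ with $\ln|Y|\le\delta^2n$ such that every point of $G(V)$ is $\delta$-close to a point of $Y$. Rounding $x_0$ and the entries of $x$ to multiples of $1/W$ shows that
\begin{equation}\label{eq:thin}
(\kappa+1)\ln W\le\delta^2n\quad\Longrightarrow\quad V\text{ is thin}.
\end{equation}
The next lemma adapts the random-shift bound of \citet[Sec.~2.1]{AlonS25}, with $|Y|$ taking the place of the cycle length.

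\begin{lemma}\label{lem:thin}
If $V$ is thin, then $\opt^\disc(\I(V))\le(\frac12+5\delta)n$. Moreover, independent uniform shifts $\tau_i\in\{0,\dots,T_i-1\}$ meet this bound with probability at least $1-e^{-\delta^2n}$.
\end{lemma}

\begin{proof}
Fix $y\in Y$. Let $Z_i\in[0,1]$ be the supremum of $1-\{\theta-\tau_i/T_i\}$ over all $\theta$ with $\|\theta-y_i\|\le\delta$. With $u_i=\{y_i-\delta-\tau_i/T_i\}$, we have $Z_i\le1-u_i+\mathbf 1[u_i\ge1-2\delta]$. The variable $u_i$ is uniform on a translated grid of spacing $1/T_i\le\delta$. Hence $\E[Z_i]\le\frac12+\frac\delta2+3\delta\le\frac12+4\delta$.

The $Z_i$ are independent, so Hoeffding's inequality gives $\Pr[\sum_iZ_i>(\frac12+5\delta)n]\le e^{-2\delta^2n}$. With probability at least $1-e^{-\delta^2n}$, this event occurs for no $y\in Y$. By Lemma~\ref{lem:embed}(2), the phase vector of each time $t$ is $\delta$-close to some $y\in Y$, and $I_\Sigma(\tau,t)\le\sum_iZ_i$ for that $y$.
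\end{proof}

\begin{lemma}\label{lem:align}
Let $\tau\in\R^n$ be a shift vector for $\I(V)$, and let $\beta,\gamma\ge0$. Suppose that some $x\in\T^\kappa$ satisfies $\{\ip{v_i}{x}-\tau_i/T_i\}\le\gamma$ for all but $\beta n$ items. Then $I_{\max}(\tau)\ge(1-\beta-\gamma-2\delta)n$.
\end{lemma}

\begin{proof}
We may assume that $\gamma+2\delta<1$. Apply Lemma~\ref{lem:embed}(3) with $x_0=\delta$ and this $x$. At the resulting time $t$, all but $\beta n$ items satisfy $\{(t-\tau_i)/T_i\}\le\gamma+2\delta$. Each of them has inventory at least $1-\gamma-2\delta$.
\end{proof}

\section{Hardness for Deterministic Algorithms}\label{sec:det}

We now prove Theorem~\ref{thm:det}. Let $\mathcal A$ be the assumed $(2-\eps)$-approximation. From any set $S$ of rows of $A$ of a prescribed size, we build an instance, run $\mathcal A$, and read off a right-hand side for these rows that is certainly far from satisfiable. We then show that almost every $b$ agrees with this right-hand side for some $S$.

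\subsection{Encoding parities in the digits of a phase}

\paragraph{Parameters.} Set
\[
L=\lceil\log_2(30/\eps)\rceil,\qquad\delta=2^{-L},\qquad C=L+1,\qquad\eta=\frac{\delta}{8L}.
\]
Let $A\in\F_2^{N\times k}$ have rows $a_1,\dots,a_N$, where $N\ge k^C$ and $k$ exceeds a large constant depending on $\eps$. Put $n=\lfloor N/(4L)\rfloor$. Then $n\ge N/(8L)$, and so $\eta N\le\delta n$.

\paragraph{Construction.} Let $S\subseteq[N]$ have size $nL$. Split its elements, in increasing order, into $n$ groups of size $L$. Write $e(i,0),\dots,e(i,L-1)$ for the $i$-th group. The matrix $V_S$ has one row for each group, and one column for each $J\subseteq[k]$ with $1\le|J|\le L$. Its entries are
\[
v_{iJ}=\Bigl(\sum_{l=0}^{L-1}2^l\,(-2)^{|J|-1}\cdot\mathbf 1\bigl[J\subseteq\supp(a_{e(i,l)})\bigr]\Bigr)\bmod2^L .
\]
Here $\kappa\le k^L$, and we may take $B=2^L$. Thus $(\kappa+1)\ln W=O_\eps(k^L\log k)$, whereas $n\ge k^{L+1}/(8L)$. By~\eqref{eq:thin}, $V_S$ is thin.

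For $z\in\{0,1\}^k$, let $\chi_e(z)\in\{0,1\}$ be the parity of $\ip{a_e}{z}$, and let $z_J=\prod_{j\in J}z_j$. The point of the construction is that one linear form carries $L$ parities in separate digits, with no carries between them.

\begin{lemma}\label{lem:digits}
For $z\in\{0,1\}^k$, define $x\in\T^\kappa$ by $x_J=z_J/2^L$. Then, for every $i\in[n]$,
\[
\ip{v_i}{x}\equiv2^{-L}\sum_{l=0}^{L-1}2^l\chi_{e(i,l)}(z)\pmod1 .
\]
\end{lemma}

\begin{proof}
Expanding $1-2\chi_e(z)=\prod_{j\in\supp(a_e)}(1-2z_j)$ gives the standard integer identity
\[
\chi_e(z)=\sum_{\emptyset\ne J\subseteq\supp(a_e)}(-2)^{|J|-1}z_J .
\]
Terms with $|J|>L$ vanish modulo $2^L$. Therefore $\sum_l2^l\chi_{e(i,l)}(z)\equiv\sum_Jv_{iJ}z_J\pmod{2^L}$, and it remains to divide by $2^L$.
\end{proof}

\subsection{The refutation scheme}

\paragraph{Certificates.} Let $\tau$ be the output of $\mathcal A$ on $\I(V_S)$. For each item, round its relative shift upward by setting
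\[
r_i=\bigl\lceil2^L\tau_i/T_i\bigr\rceil\bmod2^L .
\]
Define $b^S\in\{0,1\}^S$ through the binary expansions $r_i=\sum_{l=0}^{L-1}2^l\,b^S_{e(i,l)}$.

A certificate for $Az=b$ is a set $S$ of size $nL$. The verifier checks the size requirements on $k$ and $N$, computes $b^S$, and accepts if $b|_S=b^S$. This takes polynomial time.

\begin{lemma}
If the verifier accepts, then $Az=b$ is $\eta$-far.
\end{lemma}

\begin{proof}
Since $V_S$ is thin, Lemma~\ref{lem:thin}, the guarantee of $\mathcal A$, and~\eqref{eq:gap} give
\begin{equation}\label{eq:algbound}
I_{\max}(\tau)\le(2-\eps)\bigl(\tfrac12+5\delta\bigr)n<(1-4\delta)n .
\end{equation}
This holds in either formulation, since $\opt^\cont\le\opt^\disc$.

Suppose that some $z$ violates at most $\eta N\le\delta n$ equations. The groups are disjoint, so for all but $\delta n$ items $i$, the assignment $z$ satisfies all $L$ equations of group $i$. As $b|_S=b^S$, Lemma~\ref{lem:digits} gives $\ip{v_i}{x}\equiv r_i/2^L$ for each such item. By the definition of $r_i$, it follows that $\{\ip{v_i}{x}-\tau_i/T_i\}\le\delta$. Lemma~\ref{lem:align}, with $\beta=\gamma=\delta$, now yields $I_{\max}(\tau)\ge(1-4\delta)n$, contradicting~\eqref{eq:algbound}.
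\end{proof}

\paragraph{Almost every system has a certificate.} The lemma of \citet{Sauer72} and \citet{Shelah72} states that if $\mathcal B\subseteq\{0,1\}^N$ has more than $\sum_{j<m}\binom Nj$ elements, then there is a set of $m$ coordinates on which $\mathcal B$ realizes all $2^m$ patterns. We apply it in the manner of \citet{LiRZ26}.

\begin{lemma}
For every $A$, at most $2^{5N/6}$ vectors $b$ have no accepted certificate.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of these vectors. The pattern $b^S$ depends on $A$ and $S$, but not on $b$. For each $S$ of size $nL$, no member of $\mathcal B$ restricts to $b^S$. Since $nL\le N/4$, and the binary entropy of $\frac14$ is less than $0.82$ bits,
\[
|\mathcal B|\le\sum_{j<nL}\binom Nj\le2^{0.82N}\le2^{5N/6}. \qedhere
\]
\end{proof}

These two lemmas prove Theorem~\ref{thm:det}. Now suppose instead that $\mathcal A$ is a zero-error algorithm, meaning that it may declare failure with probability less than $1$, but never returns a vector violating its guarantee. We then add to the certificate a random string on which $\mathcal A$ does not fail. Soundness holds for every such string, and the counting argument applies after fixing one such string for each $S$.

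\section{Hardness of Estimating the Optimal Peak}\label{sec:est}

To prove Theorem~\ref{thm:est}, we give two indistinguishable distributions of matrices. One yields instances whose optimum is nearly $n$, and the other yields instances whose optimum is nearly $n/2$.

\subsection{Construction}

Fix $\delta$ as in Section~\ref{sec:embed} and an integer $c\ge10\delta^{-2}\ln(2/\delta^2)$. For a large dimension $d$, let $q\in(d^c,2d^c]$ be the prime of Hypothesis~\ref{hyp:lwe}, and set
\[
\kappa=cd,\qquad n=\bigl\lceil8\delta^{-2}cd\ln d\bigr\rceil .
\]
We view a matrix $V\in\Z_q^{n\times\kappa}$ as having entries in $\{0,\dots,q-1\}$, so that $\I(V)$ can be built in $d^{O(1)}$ time. The two distributions are as follows.
\begin{itemize}
\item \emph{Uniform}: $V$ is uniformly random.
\item \emph{Lossy}: $V=PS+E\bmod q$, where $P\in\Z_q^{n\times d}$ and $S\in\Z_q^{d\times\kappa}$ are uniform, and $E$ has independent entries from the error distribution of Hypothesis~\ref{hyp:lwe}.
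\end{itemize}

\subsection{Analysis}

\begin{lemma}\label{lem:uniform}
For uniform $V$, we have $\opt^\cont(\I(V))\ge(1-4\delta)n$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Split $\T$ into $1/\delta$ half-open arcs of length $\delta$. Their products split $\T^n$ into $\delta^{-n}$ boxes. Each arc contains at least $\delta q/2$ multiples of $1/q$.

Consider the $q^{\kappa-1}$ vectors $z\in\Z_q^\kappa$ with $z_1=1$. Any two of them are linearly independent, so the vectors $Vz\bmod q$ are uniform and pairwise independent. Each point $Vz/q\in\T^n$ falls in a given box with probability at least $(\delta/2)^n$. By Chebyshev's inequality, that box contains none of these points with probability at most $(2/\delta)^nq^{-(\kappa-1)}$. Hence some box is missed with probability at most $(2/\delta^2)^nq^{-(\kappa-1)}$. The logarithm of this bound is at most
\[
c\ln d\cdot\bigl(9d\,\delta^{-2}\ln(2/\delta^2)-cd+1\bigr),
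\]
which tends to $-\infty$ by our choice of $c$.

Suppose that no box is missed, and let $\tau\in\R^n$. Take the box whose $i$-th arc immediately follows the arc containing $\tau_i/T_i$. Some $x=z/q$ has $Vx$ in this box, and then $\{\ip{v_i}{x}-\tau_i/T_i\}\le2\delta$ for all $i$. Apply Lemma~\ref{lem:align} with $\beta=0$ and $\gamma=2\delta$.
\end{proof}

\begin{lemma}\label{lem:lossy}
For lossy $V$, we have $\opt^\disc(\I(V))\le(\frac12+5\delta)n$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
With probability $1-o(1)$, all entries of $E$ have absolute value at most $d$. We show that $V$ is then thin, so that Lemma~\ref{lem:thin} applies.

Write $x\in[0,1)^\kappa$ as $x=(z+y)/q$, with $z\in\{0,\dots,q-1\}^\kappa$ and $y\in[0,1)^\kappa$. Then
\[
Vx\equiv\frac{P\,(Sz\bmod q)}{q}+E\cdot\frac zq+\frac Vq\cdot y\pmod1 .
\]
The first term takes at most $q^d$ values. Let $W'=(\kappa d+\kappa+1)/\delta$, which is at most $d^3$ for large $d$. Round $x_0\in[0,1)$, the entries of $z/q$ in the second term, and the entries of $y$ down to multiples of $1/W'$. This moves each coordinate $x_0+\ip{v_i}{x}$ by at most $(1+\kappa d+\kappa)/W'=\delta$. The set $Y$ of points so obtained satisfies
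\[
\ln|Y|\le d\ln q+(2\kappa+1)\ln W'\le8cd\ln d\le\delta^2n . \qedhere
\]
\end{proof}

\paragraph{Concluding the proof.} Suppose that an estimator as in Theorem~\ref{thm:est} exists. Run it on $\I(V)$, and accept if its output is at least $(1-4\delta)n$. By Lemmas~\ref{lem:uniform} and~\ref{lem:lossy}, together with~\eqref{eq:gap}, we accept a uniform matrix with probability at least $\frac23-o(1)$, and a lossy matrix with probability at most $\frac13+o(1)$.

Given an LWE challenge $(P,w)$, choose $j\in[\kappa]$ uniformly. Build $V$ from $j-1$ fresh columns of the form $Ps+e$, followed by $w$, followed by $\kappa-j$ uniform columns. The differences in acceptance probability telescope over $j$. Our test therefore distinguishes the two kinds of challenge with advantage at least $(\frac13-o(1))/\kappa$, contrary to Hypothesis~\ref{hyp:lwe}. \qed

\section{Hardness of Peak Evaluation}\label{sec:eval}

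This section proves Theorem~\ref{thm:eval}. We encode a system of equations so that a good assignment aligns nearly all items. In the absence of such an assignment, the items are spread almost evenly over their cycles at every moment.

\subsection{Auxiliary results}

Write $\omega(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. We use two known theorems.

\begin{theorem}[\citealp{Hastad01}]\label{thm:hastad}
Fix a prime $p$ and $\eta>0$. Given linear equations modulo $p$ with three unknowns each, it is NP-hard to distinguish whether some assignment satisfies at least a $1-\eta$ fraction of them, or every assignment satisfies at most a $\frac1p+\eta$ fraction.
\end{theorem}

\begin{theorem}[Erd\H{o}s--Tur\'an inequality; see \citealp{Montgomery94}, Ch.~1]\label{thm:et}
For $\theta_1,\dots,\theta_n\in\T$, $u\in[0,1]$, and any integer $M\ge1$,
\[
\frac{|\{i:\{\theta_i\}\le u\}|}{n}\le u+\frac1{M+1}+3\sum_{m=1}^M\frac1m\Bigl|\frac1n\sum_{i\in[n]}\omega(m\theta_i)\Bigr| .
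\]
\end{theorem}

\subsection{Construction}

Choose a prime $p\ge30/\eps$ and an integer $\ell$ with $3p^2(3/4)^\ell\le1$. Set $\delta=1/p$, $\eta=\delta/\ell$, and $Q=5p$. Note that $\frac1p+\eta\le\frac12$.

Take a system from Theorem~\ref{thm:hastad} with $\kappa$ unknowns. Its equation $e$ reads $\ip{a_e}{z}\equiv b_e\pmod p$, where $a_e\in\{0,\dots,p-1\}^\kappa$ is supported on indices $j_1,j_2,j_3$. We associate with $e$ four affine forms on $\T^\kappa$:
\[
\phi_{e,0}(x)=\ip{a_e}{x}-b_e/p,\qquad\phi_{e,h}(x)=p\,x_{j_h}\quad(h=1,2,3).
\]
There is one item $i$ for every choice of equations $e_1,\dots,e_\ell$ and multipliers $c_{r,h}\in\{0,\dots,Q-1\}$, where $r\in[\ell]$ and $0\le h\le3$. The number $n$ of items is polynomial. Define $v_i$ and $\sigma_i$ by
\[
\Phi_i(x)=\sum_{r=1}^\ell\sum_{h=0}^3c_{r,h}\,\phi_{e_r,h}(x)=\ip{v_i}{x}-\sigma_i .
\]
The vector $v_i$ has entries in $\{0,\dots,4\ell Qp\}$, and $\sigma_i$ is a multiple of $1/p$. Our instance is $\I(V)$, with shifts $\tau_i=\{\sigma_i\}T_i$. These shifts are integers by Lemma~\ref{lem:embed}(1).

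\subsection{Analysis}

\begin{lemma}
If some assignment satisfies a $1-\eta$ fraction of the equations, then $I_{\max}(\tau)\ge(1-3\delta)n$.
\end{lemma}

\begin{proof}
Let $z$ be this assignment and let $x=z/p$. All four forms of each satisfied equation vanish at $x$, modulo $1$. Hence $\Phi_i(x)\equiv0$ for all but $\ell\eta n=\delta n$ items. Apply Lemma~\ref{lem:align} with $\beta=\delta$ and $\gamma=0$.
\end{proof}

\begin{lemma}
If every assignment satisfies at most half of the equations, then $I_{\max}(\tau)\le(\frac12+2\delta)n$.
\end{lemma}

\begin{proof}
Fix a real time $t$, and put $\theta_i=(t-\tau_i)/T_i$. By Lemma~\ref{lem:embed}(2), there are $x_0\in\R$ and $x\in\R^\kappa$ with $\theta_i\equiv x_0+\Phi_i(x)\pmod1$ for all $i$. Let $K(\theta)=\frac1Q\sum_{c=0}^{Q-1}\omega(c\theta)$, which satisfies $|K(\theta)|\le\min\{1,1/(2Q\|\theta\|)\}$. For $1\le m\le p-1$, the product structure of the items gives
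\begin{equation}\label{eq:fourier}
\Bigl|\frac1n\sum_i\omega(m\theta_i)\Bigr|=\Bigl|\E_e\Bigl[\prod_{h=0}^3K\bigl(m\phi_{e,h}(x)\bigr)\Bigr]\Bigr|^\ell ,
\end{equation}
where $e$ is a uniformly random equation.

Let $z_j$ be an integer nearest to $pmx_j$. Suppose that an equation $e$ has $\|m\phi_{e,h}(x)\|\le1/Q$ for all four values of $h$. The conditions for $h=1,2,3$ give $|mx_{j_h}-z_{j_h}/p|\le1/(pQ)$, and hence $|\ip{a_e}{mx}-\ip{a_e}{z}/p|\le3/Q$. Together with the condition for $h=0$, this yields
\[
\Bigl\|\frac{\ip{a_e}{z}-mb_e}{p}\Bigr\|\le\frac4Q<\frac1p .
\]
It follows that the assignment $m^{-1}z\bmod p$ satisfies $e$. This assignment does not depend on $e$, so at most half of the equations have the supposed property. For each of the others, some factor in~\eqref{eq:fourier} has modulus at most $\frac12$. Thus~\eqref{eq:fourier} is at most $(3/4)^\ell$.

By Theorem~\ref{thm:et} with $M=p-1$, the fraction of items with $\{\theta_i\}\le u$ is at most $u+\frac1p+3p(3/4)^\ell\le u+2\delta$. Since $1-\{\theta\}=\int_0^1\mathbf 1[\{\theta\}\le u]\,du$, integration gives $I_\Sigma(\tau,t)\le(\frac12+2\delta)n$.
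\end{proof}

By~\eqref{eq:gap}, a $(2-\eps)$-estimate separates the two cases. This proves Theorem~\ref{thm:eval}.

\section{Limits of the Lower Bounds}\label{sec:limits}

We return to arbitrary instances and treat both formulations together. Shift vectors range over the group $\prod_i\Z/T_i\Z$ in the discrete case, and over $\prod_i\R/T_i\Z$ in the continuous case. Times range over $\Z/\Lambda\Z$ and $\R/\Lambda\Z$, respectively. The word ``uniform'' refers to these groups.

\subsection{Random shifts}

Put $w_i=H_i/H_\Sigma$. The fraction of space saved by $\tau$ is
\[
D(\tau)=1-\frac{I_{\max}(\tau)}{H_\Sigma}=\min_t\sum_{i\in[n]}w_i\Bigl\{\frac{t-\tau_i}{T_i}\Bigr\}.
\]
The best possible saving is $\alpha=\sup_\tau D(\tau)=1-\opt/H_\Sigma$. This is a covering radius, so the argument of \citet{GuruswamiMR05} applies to it.

\begin{proposition}\label{prop:random}
For uniform $\tau$, we have $\E[D(\tau)]\ge\alpha/2$, and consequently $\E[I_{\max}(\tau)]\le\frac32\opt$.
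\end{proposition}

\begin{proof}
Since $\{a+b\}\le\{a\}+\{b\}$, adding the minimizing times shows that $D$ is subadditive. For any fixed $\tau^*$, both $\tau$ and $\tau^*-\tau$ are uniform, so $D(\tau^*)\le2\E[D(\tau)]$. Hence $\E[I_{\max}(\tau)]\le(H_\Sigma+\opt)/2$, which is at most $\frac32\opt$ by~\eqref{eq:trivial}.
\end{proof}

\subsection{An entropy proxy for the saving}

Order the items so that $w_1\ge\dots\ge w_n$, and let $w_{n+1}=0$. Set $M=20$, and define the \emph{cell} of $\theta\in\T$ as $\lfloor M\{\theta\}\rfloor$. For a uniform time $t$, let $X_j$ be the cell of $t/T_j$. With Shannon entropy measured in nats, define
\[
m_j=\Ent(X_j)-\Ent(X_j\mid X_{<j}),\qquad\Delta=\sum_{j\in[n]}w_jm_j .
\]
Thus $m_j\in[0,\ln M]$ is the mutual information between item $j$ and its predecessors. For uniform $\tau$, the cells of the numbers $\tau_j/T_j$ are independent, and have the same marginal laws as the $X_j$. The next two lemmas show that $\alpha$ is small precisely when $\Delta$ is small.

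\begin{lemma}\label{lem:delta1}
$\alpha\le\frac4M+\sqrt{2\Delta}$.
\end{lemma}

\begin{proof}
We generate $X$ and a vector $X'$ one coordinate at a time. At step $j$, use a maximal coupling between the conditional law of $X_j$ given $X_{<j}$ and its unconditional law, with $X'_j$ following the latter. Then $X'$ has independent coordinates. By the inequalities of Pinsker and Jensen, $\Pr[X_j\ne X'_j]\le\sqrt{m_j/2}$. Extend this to a coupling of a uniform time $t$ with cells $X$ and a uniform shift vector $\tau$ with cells $X'$.

Let $\tau'_j=\tau_j-T_j/M$ in the continuous case, and $\tau'_j=\tau_j-\lfloor T_j/M\rfloor$ in the discrete case. The vector $\tau'$ is still uniform. If $X_j=X'_j$, the residues of $t$ and $\tau_j$ modulo $T_j$ differ by less than $T_j/M$, and so $\{(t-\tau'_j)/T_j\}\le2/M$. Therefore
\[
\E[D(\tau')]\le\frac2M+\sum_jw_j\sqrt{m_j/2}\le\frac2M+\sqrt{\Delta/2},
\]
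and Proposition~\ref{prop:random} completes the proof.
\end{proof}

Let $g(u)=-u\ln u-(1-u)\ln(1-u)+u\ln M$. This function is concave on $[0,1]$ and increasing on $[0,\frac12]$.

\begin{lemma}\label{lem:delta2}
If $M\alpha\le\frac12$, then $\Delta\le g(M\alpha)$.
\end{lemma}

\begin{proof}
Let $\tau$ and $t$ be independent and uniform. Let $t(\tau)$ be the first time in $[0,\Lambda)$ attaining $D(\tau)$, and put $y_j=\{(t(\tau)-\tau_j)/T_j\}$, so that $\sum_jw_jy_j\le\alpha$. Let $Y_j$ be the cell of $(t+t(\tau))/T_j$, and let $Y'_j$ be the cell of $(t+\tau_j)/T_j$. Then $Y$ has the law of $X$, while $Y'$ has independent coordinates with the same marginals.

Condition on $\tau$. The two cells can differ only if the half-open arc of length $y_j$ following $(t+\tau_j)/T_j$ contains one of the $M$ cell boundaries. Each boundary lies in this arc with probability exactly $y_j$; in the discrete case, this uses that $y_j$ is a multiple of $1/T_j$. Hence the probabilities $u_j=\Pr[Y_j\ne Y'_j]$ satisfy $\sum_jw_ju_j\le M\alpha$.

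For every $j$, the chain rule and Fano's inequality give
\[
\sum_{i\le j}m_i=\Ent(Y'_{\le j})-\Ent(Y_{\le j})\le\sum_{i\le j}\Ent(Y'_i\mid Y_i)\le\sum_{i\le j}g(u_i).
\]
Multiplying by $w_j-w_{j+1}\ge0$ and summing over $j$, we get $\Delta\le\sum_iw_ig(u_i)\le g(M\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:szk}}

In the Entropy Difference problem, we are given two sampling circuits whose output entropies differ by at least one bit, and must decide which entropy is larger. This problem is in SZK \citep{GoldreichV99}, and we reduce to it.

If $U<H_\Sigma/2$ or $\rho U\ge H_\Sigma$, the answer follows from~\eqref{eq:trivial}. Otherwise, the two cases behave as follows.
\begin{itemize}
\item If $\opt\le U$, then $\opt<H_\Sigma/\rho<0.6H_\Sigma$. Hence $\alpha\ge0.4$, and $\Delta\ge0.02$ by Lemma~\ref{lem:delta1}.
\item If $\opt>\rho U$, then $\opt>(1-10^{-5})H_\Sigma$. Hence $\alpha\le10^{-5}$, and $\Delta\le g(2\cdot10^{-4})<0.01$ by Lemma~\ref{lem:delta2}.
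\end{itemize}
Let $n_j=\lfloor10^4nw_j\rfloor$. Let $\mathcal P$ consist of $n_j$ copies of $X_j$ for each $j$, and let $\mathcal Q$ consist of $n_j-n_{j+1}$ copies of $X_{\le j}$ for each $j$, all copies being independent. Summation by parts gives
\[
\Ent(\mathcal P)-\Ent(\mathcal Q)=\sum_jn_jm_j\in\bigl[10^4n\Delta-3n,\;10^4n\Delta\bigr].
\]
This difference is at least $280n$ bits in the first case, and at most $150n$ bits in the second. Appending $200n$ uniform bits to $\mathcal Q$ yields the required instance.

The vector $X$ depends only on $\lfloor Mt\rfloor$. Thus polynomial-size circuits can sample both distributions to within exponentially small statistical distance, which changes their entropies by less than one bit.

Finally, $\mathrm{SZK}\subseteq\mathrm{AM}\cap\mathrm{coAM}$ \citep{Fortnow89,AielloH91}, and $\mathrm{coNP}\subseteq\mathrm{AM}$ collapses the polynomial hierarchy \citep{BoppanaHZ87}. \qed

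\section{Concluding Remarks}

\paragraph{The exact ratio of algorithms that may err?} Under the stated assumptions, the threshold is $2$ for deterministic and zero-error algorithms, for estimation, and for evaluation. Our results do not determine the best ratio of a randomized algorithm that outputs shifts with no bound on their peak. By Theorems~\ref{thm:est} and~\ref{thm:eval}, such an algorithm must work without access to a nontrivial general estimate of either the optimum or the peaks of its candidate policies.

\paragraph{Short time intervals, or weaker assumptions?} Our instances have time intervals with polynomially many bits. It would be interesting to know whether the same barriers persist when each $T_i$ is bounded by a polynomial in $n$, a regime in which $\Lambda$ can still be exponential. A second direction is to base Theorem~\ref{thm:det} on the absence of short refutations for random 3-SAT at constant density. Our encoding does not reach this setting, since it needs more equations than there are monomials of degree $L$.

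\end{document}
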